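\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Large deviations, a phase transition and the rate in the CLT\\ for the Airy$_1$ process}
\author{Claude}
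\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pu proved ergodicity and a central limit theorem for $S_N=\int_0^N\A_1(x)\dd x$, where $\A_1$ is the Airy$_1$ process. We prove the full large deviation principle for $S_N/N$ and show that it has exactly one phase transition. The limit of $N^{-1}\log\E[\e^{\lambda S_N}]$ is finite if and only if $\lambda\le4$. It is real-analytic for $\lambda<4$ and has finite slope at $4$. Hence the rate function is strictly convex up to a finite level, and affine with slope $4$ beyond it. We also obtain the Berry--Esseen rate $N^{-1/2}$, Cram\'er's moderate deviation expansion, and explicit logarithmic asymptotics for the upper tail of $S_N$ between the scales $N$ and $N^3$.
\end{abstract}

\section{Introduction and main results}\label{sec:int}

The Airy$_1$ process $\{\A_1(x):x\in\R\}$ is the stationary continuous process that describes an interface in the KPZ class grown from a flat substrate \cite{Sas05}. It is normalized so that $2\A_1(0)$ has the GOE Tracy--Widom law. Write
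\[
S_N=\int_0^N\A_1(x)\dd x,\qquad \mu=\E[\A_1(0)],\qquad \sigma^2=\int_\R\Cov(\A_1(x),\A_1(0))\dd x .
\]
Using the covariance estimate of Basu, Busani and Ferrari \cite{BBF23}, Pu \cite[Theorem 1.1]{Pu23} proved that $\A_1$ is ergodic, that $0<\sigma^2<\infty$, and that $(S_N-\mu N)/\sqrt N$ converges in law to ${\rm N}(0,\sigma^2)$.

Basu and Bhattacharjee \cite{BB24} then showed that $\A_1$ is strongly mixing. Chen and Pu \cite{CP26a} bounded the mixing coefficient at distance $d$ by $C\e^{-cd^3}$ and extended the CLT to several times. In \cite{CP26b} they found the Gumbel fluctuations of the maximum. Mixing at such a rate gives large deviation principles for bounded observables \cite{BD96}. It does not give one for $S_N$, because a single high peak can contribute an area of order $N$ at a cost of order $N$ in the exponent. Our main result shows that this causes a phase transition, and locates it.

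\begin{theorem}\label{th:Lambda}
The limit
\[
\Lambda(\lambda)=\lim_{N\to\infty}\frac1N\log\E[\e^{\lambda S_N}]
\]
exists for every $\lambda\in\R$, and it is finite if and only if $\lambda\le4$. On $(-\infty,4)$ the function $\Lambda$ is real-analytic and strictly convex, with $\Lambda'(0)=\mu$ and $\Lambda''(0)=\sigma^2$. Moreover, $\Lambda(4-)=\Lambda(4)>0$ and
\[
a_c:=\lim_{\lambda\uparrow4}\Lambda'(\lambda)<\infty .
\]
\end{theorem}

Since $a_c$ is finite, the G\"artner--Ellis theorem gives no lower bound beyond $a_c$. The large deviation principle nevertheless holds on the whole line.

\begin{theorem}\label{th:LDP}
$S_N/N$ satisfies the large deviation principle on $\R$ with speed $N$ and good rate function $I(a)=\sup_{\lambda\le4}\{\lambda a-\Lambda(\lambda)\}$. The function $I$ is finite everywhere and strictly convex on $(-\infty,a_c]$, and
\begin{equation}\label{eq:affine}
I(a)=4a-\Lambda(4)\qquad\text{for all }a\ge a_c .
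\end{equation}
\end{theorem}

The same rate function describes the error in Pu's CLT. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:BE}
There are constants $C,c>0$ such that for all $N\ge1$,
\begin{equation}\label{eq:BE}
\sup_{x\in\R}\Big|\PP\big\{S_N-\mu N\le x\sigma\sqrt N\big\}-\Phi(x)\Big|\le\frac C{\sqrt N}.
\end{equation}
For either choice of sign, uniformly in $0\le x\le c\sqrt N$ as $N\to\infty$,
\begin{equation}\label{eq:Cramer}
\frac{\PP\{\pm(S_N-\mu N)>x\sigma\sqrt N\}}{1-\Phi(x)}
=\exp\Big(\frac{x^2}2-NI\Big(\mu\pm\frac{x\sigma}{\sqrt N}\Big)\Big)\Big(1+O\Big(\frac{1+x}{\sqrt N}\Big)\Big).
\end{equation}
\end{theorem}

It is remarked in \cite[Section 4]{Pu23} that a rate follows from general results on associated sequences. Those results lose a logarithmic factor \cite{Bir88}. For weakly dependent functions of an i.i.d.\ sequence, the rate $N^{-1/2}$ is due to Jirak \cite{Jir16}.

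For deviations much larger than $N$ the answer is explicit. Put
\[
g(\lambda)=\frac{\lambda^2(\lambda-4)}{24}.
\]

\begin{theorem}\label{th:cubic}
For $\lambda>4$ we have $\log\E[\e^{\lambda S_N}]=g(\lambda)N^3+O(N^2)$. If $y_N/N\to\infty$ and $y_N/N^3\to s\in[0,\infty)$, then
\[
-\log\PP\{S_N\ge y_N\}\sim
\begin{cases}
4y_N,& s\le\frac23,\\[2pt]
\frac1{12}\lambda_s^2(\lambda_s-2)N^3,& s>\frac23,
\end{cases}
\qquad\text{where }\lambda_s=\frac{4+\sqrt{16+72s}}3 .
\]
\end{theorem}

The number $4$ has a simple meaning. The cheapest way to create a large area is a parabolic bump $\ell^2-4x^2$, $|x|\le\ell/2$. It has area $\frac23\ell^3$ and probability roughly $\exp(-\frac83\ell^3)$. This picture guides the proofs, but we do not prove a limit theorem for the conditioned profile. We also have no closed formula for $\Lambda$ or $a_c$. Nor do we decide whether $\Lambda'''(0)\neq0$, the condition one expects to make the order in \eqref{eq:BE} exact.

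The closest work on large deviations seems to be the following. Das, Dauvergne and Vir\'ag \cite{DDV24} proved an upper tail principle for the directed landscape, and Lin and Tsai \cite{LT23} studied multi-point upper tails of the KPZ equation. These concern the regime that corresponds to speed $N^3$ here. Schorlepp, Sasorov and Meerson \cite{SSM23} predicted phase transitions for the averaged KPZ height on a ring at short times.

Our proof splits $[0,N]$ into intervals whose geodesics have a common starting point. We estimate one such interval, up to polynomial factors, by a Cameron--Martin shift of the top curve of the Airy line ensemble. Related uses of the Brownian Gibbs property appear in \cite{GH22,Dau24b}. The van den Berg--Kesten inequality \cite{BK85} separates the intervals, and Pu's association theorem joins them again. The finiteness of $a_c$ rests on the strict inequality $\Lambda(4)>0$, for which we need the exact constant in Pu's theorem on the maximum of $\A_1$. Analyticity comes from a renewal expansion. It borrows from Nummelin's splitting \cite{Num78}, from expansions for $m$-dependent sequences \cite{Hei82}, and from the differential inequality argument of Aizenman and Newman \cite{AN84}.

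Section \ref{sec:pre} collects the known results that we use. Section \ref{sec:one} treats a single starting point, and Section \ref{sec:crit} identifies the critical value. Analyticity is proved in Section \ref{sec:an}, and the four theorems are deduced in Section \ref{sec:proofs}. The proofs of two auxiliary lemmas are in the Appendix.

We write $a^\pm=\max\{\pm a,0\}$ and $M_\lambda(N)=\E[\e^{\lambda S_N}]$. The positive constants $C,c$ may change from line to line and may depend on $\lambda$. The relation $a\asymp b$ means $ca\le b\le Ca$.

\section{Preliminaries}\label{sec:pre}

The processes $\A_1$ and $\A_2$ (the Airy$_2$ process) are associated \cite[Theorem 1.2 and Proposition 3.2]{Pu23}. This means that
\begin{equation}\label{eq:FKG}
\E[f_1f_2]\ge\E[f_1]\,\E[f_2]
\end{equation}
if $f_1,f_2\ge0$ are both nondecreasing, or both nonincreasing, functions of finitely many values of the process. By Riemann sums, the same holds for functions of finitely many integrals $\int_J\psi(\A_1(x))\dd x$ with $\psi$ continuous and nondecreasing. Together with Jensen's inequality, this gives
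\begin{equation}\label{eq:super}
M_\lambda(N+N')\ge M_\lambda(N)M_\lambda(N'),\qquad M_\lambda(N)\ge\e^{\lambda\mu N}.
\end{equation}
By Fekete's lemma, $\Lambda(\lambda)$ exists and equals $\sup_{N>0}N^{-1}\log M_\lambda(N)$. It is convex and at least $\lambda\mu$. Applying \eqref{eq:FKG} with $f_2=\exp(-\lambda\int_J\A_1^-)$, we also get, for $\lambda>0$ and intervals $J,J'$,
\begin{equation}\label{eq:plus}
\E\exp\Big(\lambda\int_{J'}\A_1+\lambda\int_J\A_1^+\Big)\le\e^{C|J|}\,\E\exp\Big(\lambda\int_{J'}\A_1+\lambda\int_J\A_1\Big).
\end{equation}

From \cite[Proposition 6.1 and Theorem 1.4]{Pu23} we use
\begin{gather}
\PP\Big\{\max_{[0,1]}\A_1>s\Big\}\le C\e^{-s^{3/2}}\qquad(s\ge0),\label{eq:maxtail}\\
\lim_{T\to\infty}\frac{\max_{[0,T]}\A_1}{(\log T)^{2/3}}=\frac12\Big(\frac32\Big)^{2/3}\qquad\text{a.s.}\label{eq:maxlaw}
\end{gather}
A GUE Tracy--Widom variable $\chi$ satisfies, for $s\ge1$ (see \cite{BBD08}),
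\begin{equation}\label{eq:TW}
\PP\{\chi>s\}\asymp s^{-3/2}\e^{-\frac43s^{3/2}},\qquad\PP\{\chi<-s\}\le C\e^{-cs^3}.
\end{equation}

Let $\LL(y,s;x,t)$ be the directed landscape \cite{DOV22}. It is continuous, invariant under translations, and independent over disjoint time intervals. It satisfies
\[
\LL(y,r;x,t)=\max_z\{\LL(y,r;z,s)+\LL(z,s;x,t)\}\qquad(r<s<t).
\]
As a process in either spatial variable, $\LL(y,0;x,t)$ has the law of $t^{1/3}\A_2(t^{-2/3}(x-y))-(x-y)^2/t$. The process $\mathfrak h(t,x)=\sup_y\LL(y,0;x,t)$ is the flat KPZ fixed point \cite[Corollary 4.2]{NQR20}. As a process in $x$ it has the law of $(2t)^{1/3}\A_1((2t)^{-2/3}x)$ \cite[(4.15)]{MQR21}. We therefore take
\[
\A_1(x)=\sup_y\LL(y,0;x,\tfrac12).
\]
In particular, \eqref{eq:maxtail} implies $\PP\{\max_{[0,1]}\A_2>s\}\le C\e^{-cs^{3/2}}$.

Geodesics of $\LL$ exist between all pairs of points with increasing times, and are almost surely unique for a fixed pair. By \cite[Theorem 1.7]{DOV22},
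\begin{equation}\label{eq:TF}
\PP\{\text{the geodesic from $(0,0)$ to $(0,t)$ leaves }(-r,r)\}\le C\e^{-cr^3/t^2}.
\end{equation}
Rescaled exponential last passage percolation converges to $\LL$ uniformly on compact sets, together with its geodesics \cite[Theorems 1.7 and 1.8]{DV21}.

We shall need heights computed from paths confined to a compact interval $K$. For $x\in K$ and $t_j=j2^{-n-1}$, let
\[
\A^K_n(x)=\max\Big\{\sum_{j=1}^{2^n}\LL(x_{j-1},t_{j-1};x_j,t_j):\ x_0,\dots,x_{2^n}\in K,\ x_{2^n}=x\Big\}.
\]
This decreases in $n$, and we call the limit $\A^K(x)$. Clearly $\A^K\le\A^{K'}\le\A_1$ on $K$ when $K\subset K'$. For $k\in\Z$ and $x\in[k,k+1)$, put $\uA(x)=\A^{[k-1,k+2]}(x)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\rm(i)] For disjoint compact intervals $K_1,\dots,K_m$, the families $\{\A^K:K\subset K_i\}$, $1\le i\le m$, are independent.
\item[\rm(ii)] If $K$ is the closed $r$-neighborhood of a compact interval $B$, then $\A^K=\A_1$ on $B$ with probability at least $1-C\e^{-cr^3}$. The constants do not depend on $B$.
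\item[\rm(iii)] For each $\beta>0$ there is $C$ such that $\E\exp(\beta\int_J\uA^-)\le\e^{C|J|}$ for all intervals $J$ with $|J|\ge1$.
\end{enumerate}
\end{lemma}

Finally, let $\cP_1>\cP_2>\cdots$ be the parabolic Airy line ensemble, scaled so that $\cP_1$ has the law of $\LL(0,0;\cdot,t)$. It has the Brownian Gibbs property \cite{CH14}. In particular, given $\cP_2$ and the values of $\cP_1$ outside an open bounded interval, $\cP_1$ on that interval is a Brownian bridge of variance $2$ per unit time, conditioned to stay above $\cP_2$. This law stochastically dominates that of the unconditioned bridge \cite[Lemma 2.6]{CH14}. The next inequality is taken from Ganguly and Hegde \cite{GH22}, and we recall its short proof in the Appendix.

\begin{lemma}\label{lem:second}
For a continuous function $f$ on a compact interval $J$, almost surely
\[
\PP\{\cP_2<f\text{ on }J\mid\cP_1\}\ge\PP\{\cP_1<f\text{ on }J\}.
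\]
\end{lemma}

\section{A single starting point}\label{sec:one}

Define
\[
Z(\ell,t)=\int_{-\ell/2}^{\ell/2}\LL(0,0;x,t)\dd x,\qquad g_t(\lambda)=\frac{\lambda^2(\lambda t-2)}{12},
\]
so that $g_{1/2}=g$. By the stationarity of $\A_2$,
\begin{equation}\label{eq:shear}
\int_{-\ell/2}^{\ell/2}\LL(y,s;x,s+t)\dd x\ \overset{\rm d}=\ Z(\ell,t)-\frac{\ell y^2}t .
\end{equation}

\begin{proposition}\label{prop:one}
Uniformly for $(\lambda,t)$ in a compact subset of $\{t>0,\ \lambda t>1\}$,
\[
\E[\e^{\lambda Z(\ell,t)}]\le C(1+\ell)^{-3/2}\e^{g_t(\lambda)\ell^3}\qquad\text{for all }\ell>0,
\]
and $\E[\e^{\lambda Z(\ell,t)}]\ge c\,\ell^{-3/2}\e^{g_t(\lambda)\ell^3}$ for all sufficiently large $\ell$.
\end{proposition}

\begin{proof}
Let $J=[-\ell/2,\ell/2]$, $m=\lambda\ell$, and $\phi(x)=\lambda(\ell/2-|x|)^2$ on $J$. Both $\phi$ and $\phi'$ vanish at the ends of $J$, and
\[
\phi''=2\lambda-2m\delta_0,\qquad\lambda\int_J\phi=\frac14\int_J(\phi')^2=\frac{\lambda^2\ell^3}{12}.
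\]
Let $B$ be a Brownian bridge on $J$ of variance $2$ per unit time, with any end values. The Cameron--Martin formula gives, for $G\ge0$,
\[
\E[G(B)]=\E\Big[G(B-\phi)\exp\Big(mB(0)-\lambda\int_JB-\frac{\lambda^2\ell^3}{12}\Big)\Big].
\]
We apply this with $G(f)=\exp(\lambda\int_Jf)\one\{f>\cP_2\text{ on }J\}$, conditionally on $\cP_2$ and on the end values of $\cP_1$. Since $\phi\ge0$, the inequality $B-\phi>\cP_2$ implies $B>\cP_2$. Dividing by the probability of the latter event and using the Gibbs property, we obtain the identity
\begin{equation}\label{eq:CM}
\E[\e^{\lambda Z(\ell,t)}]=\e^{-\lambda^2\ell^3/6}\,\E\big[\e^{m\cP_1(0)};\ \cP_1-\phi>\cP_2\text{ on }J\big].
\end{equation}
Now $\cP_1(0)$ has the law of $t^{1/3}\chi$. By \eqref{eq:TW} and Laplace's method, with maximum at $h=m^2t/4$,
\begin{equation}\label{eq:Laplace}
\E[\e^{m\cP_1(0)}]\asymp\E[\e^{m\cP_1(0)};\ \cP_1(0)\ge h]\asymp m^{-3/2}\e^{m^3t/12}\qquad(m\ge1).
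\end{equation}
As $m^3t/12-\lambda^2\ell^3/6=g_t(\lambda)\ell^3$, the upper bound follows.

For the lower bound, let $\ell$ be large and put $b=mt/2>\ell/2$. Note that $h-mb=-b^2/t$. The event that $\cP_1(\pm b)\ge-b^2/t-\ell$ for both signs has probability at least $1/2$. By the association of $\A_2$, adding this event to the second expectation in \eqref{eq:Laplace} costs at most a factor $2$.

Given the values of $\cP_1$ at $0$ and $\pm b$, the curve dominates Brownian bridges on $[-b,0]$ and $[0,b]$. These stay within $\ell$ of their means with probability at least $1/2$. Thus the event
\[
F=\{\cP_1(x)\ge h-m|x|-2\ell\text{ for all }x\in J\}
\]
satisfies $\E[\e^{m\cP_1(0)};F]\ge c\,\ell^{-3/2}\e^{m^3t/12}$. On $F$ we have, for $x\in J$ and large $\ell$,
\[
\cP_1(x)-\phi(x)+\frac{x^2}t\ \ge\ \Big(\lambda-\frac1t\Big)\Big(\frac{\lambda t\ell^2}4-x^2\Big)-2\ell\ \ge\ \ell ,
\]
because $\lambda t>1$. By Lemma \ref{lem:second} and the tail bound for the maximum of $\A_2$, the conditional probability given $\cP_1$ that $\cP_2(x)+x^2/t<\ell$ on $J$ is at least $1/2$. Now use \eqref{eq:CM}.
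\end{proof}

\begin{remark}
With $t=1$, this gives $\E\exp(\lambda\int_0^\ell\A_2)\asymp\ell^{-3/2}\exp(\lambda(\lambda-1)^2\ell^3/12)$ for $\lambda>1$ and large $\ell$. The proof of the upper bound also applies at $\lambda=1$. So the critical value for the Airy$_2$ process is $1$.
\end{remark}

At $\lambda=4$ and $t=1/2$, Proposition \ref{prop:one} yields only $M_4(N)\ge cN^{-3/2}$, and hence $\Lambda(4)\ge0$. We gain the missing powers of $N$ by optimizing the starting point and by using two bumps.

\begin{proposition}\label{prop:positive}
$M_4(N)\ge cN$ for all large $N$. Consequently $\Lambda(4)>0$.
\end{proposition}

\begin{proof}
{\bf Step 1}. For $\ell\in[N/4,N]$, put $s_\ell=\frac23\ell^3$. Let $D=C_0N^{3/2}$, and define the nondecreasing function
\[
f_\ell(s)=\exp\big(4\min\{s,s_\ell+D\}\big)\,\one\{s\ge s_\ell-D\}.
\]
We claim that, if $C_0$ is large enough, then for large $N$
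\begin{equation}\label{eq:bump}
\E[f_\ell(S_\ell)]\ge cN^{-1/4}.
\end{equation}
Let $\varepsilon=\frac9{64}\ell^{-3}\log\ell$ and $t=\frac12-\varepsilon$. Let $z$ be the leftmost maximizer of $\mathfrak h(\varepsilon,\cdot)$ on $[-\ell^{-1/2},\ell^{-1/2}]$, and put $\xi=\mathfrak h(\varepsilon,z)$. Then $\xi$ has the law of $(2\varepsilon)^{1/3}\max_{[0,T]}\A_1$, where $T=2\ell^{-1/2}(2\varepsilon)^{-2/3}=\ell^{3/2+o(1)}$. By \eqref{eq:maxlaw},
\[
\frac{\ell\xi}{\log\ell}\to\Big(\frac9{32}\Big)^{1/3}\cdot\frac12\Big(\frac94\Big)^{2/3}=\frac9{16}\qquad\text{in probability}.
\]
We have $\A_1(x)\ge\xi+\LL(z,\varepsilon;x,\frac12)$ and $\ell z^2/t\le3$. The landscape after time $\varepsilon$ is independent of $(z,\xi)$. Since $\frac9{16}>\frac12$, it follows from \eqref{eq:shear} that, with $Z=Z(\ell,t)$,
\begin{equation}\label{eq:bump2}
\E[f_\ell(S_\ell)]\ge\tfrac12\,\E\big[f_\ell(Z+\tfrac12\log\ell)\big].
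\end{equation}
Here $g_t(4)\ell^3=-\frac34\log\ell$, so Proposition \ref{prop:one} gives $\E[\e^{4Z}]\asymp\ell^{-9/4}$. Also $g_t'(4)=\frac23-4\varepsilon$, so the same proposition at $\lambda=4\pm\ell^{-3/2}$ gives
\[
\E\big[\e^{4Z}\e^{\pm(Z-s_\ell)/\ell^{3/2}}\big]\le C\,\E[\e^{4Z}].
\]
For large $C_0$, Markov's inequality then yields $\E[\e^{4Z};|Z-s_\ell|\le D/2]\ge c\,\ell^{-9/4}$. On this event $f_\ell(Z+\frac12\log\ell)=\ell^2\e^{4Z}$. Hence \eqref{eq:bump2} implies \eqref{eq:bump}.

{\bf Step 2}. As $\ell$ runs through $[2N/3,3N/4]$, the number $s(\ell)=s_\ell+s_{N-\ell}$ covers an interval of length $cN^3$. Choose a set $\Gamma$ of at least $cN^{3/2}$ values of $\ell$ for which the numbers $s(\ell)$ are at least $5D$ apart. Then
\[
\sum_{\ell\in\Gamma}f_\ell(S_\ell)f_{N-\ell}(S_N-S_\ell)
\le\sum_{\ell\in\Gamma}\e^{4\min\{S_N,\,s(\ell)+2D\}}\one\{S_N\ge s(\ell)-2D\}\le2\e^{4S_N}.
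\]
Indeed, list the nonzero terms of the middle sum in decreasing order of $s(\ell)$, starting from index $0$. The term with index $k$ is at most $\e^{4(S_N-kD)}$.

By \eqref{eq:FKG} and \eqref{eq:bump}, each term of the first sum has mean at least $cN^{-1/2}$. Thus $M_4(N)\ge cN$. In particular $M_4(N)>1$ for some $N$, and so $\Lambda(4)>0$ by \eqref{eq:super}.
\end{proof}

We also need an upper bound that allows any starting point and any subinterval. Set
\[
T_\ell=\sup_{y\in\R}\ \sup_{0\le a\le b\le\ell}\int_a^b\LL(y,0;x,\tfrac12)\dd x,\qquad
W_\lambda(\ell)=\E\Big[\e^{\lambda T_\ell}\Big(1+\max_{[0,\ell]}\A_1^+\Big)\Big].
\]

\begin{lemma}\label{lem:W}
For $\lambda\ge4$ and integers $\ell\ge0$, we have $W_\lambda(\ell)\le C(1+\ell)^{15}\e^{g(\lambda)\ell^3}$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. Let $J=[-r/2,r/2]$ with $\ell^{-3}\le r\le\ell$, and let $y_0\in\ell^{-2}\Z$. Put
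\[
\zeta=\min_{|y-y_0|\le\ell^{-2}}\LL(y_0,-\ell^{-3};y,0).
\]
This variable is independent of the landscape after time $0$. The law of $\ell\zeta$ does not depend on $\ell$ or $y_0$, so $\E[\e^{\lambda r\zeta}]\ge c$. For $|y-y_0|\le\ell^{-2}$ we have $\zeta+\LL(y,0;x,\frac12)\le\LL(y_0,-\ell^{-3};x,\frac12)$. Using \eqref{eq:shear} and Proposition \ref{prop:one} with $t=\frac12+\ell^{-3}$, and recalling that $g(\lambda)\ge0$, we get
\[
\E\sup_{|y-y_0|\le\ell^{-2}}\exp\Big(\lambda\int_J\LL(y,0;x,\tfrac12)\dd x\Big)\le C\e^{g(\lambda)\ell^3-cry_0^2}.
\]
The sum of the right-hand side over $y_0$ is at most $C\ell^{7/2}\e^{g(\lambda)\ell^3}$.

Let $T'_\ell$ be defined as $T_\ell$, but with $a,b\in\ell^{-3}\Z$. There are at most $C\ell^8$ such pairs, so $\E[\e^{\lambda T'_\ell}]\le C\ell^{23/2}\e^{g(\lambda)\ell^3}$. Write $m=\max_{[0,\ell]}\A_1^+$. If $m\le\ell^3$, then $T_\ell\le T'_\ell+2$ and $1+m\le2\ell^3$. If $m>\ell^3$, then $T_\ell\le\ell m\le m^{4/3}$, and $\E[\e^{\lambda m^{4/3}}(1+m)]\le C\ell$ by \eqref{eq:maxtail}. The two cases together prove the lemma.
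\end{proof}

\section{The critical value}\label{sec:crit}

The following inequality is a partial converse to \eqref{eq:super}.

\begin{proposition}\label{prop:three}
Let $\lambda>0$. For all integers $N\ge1$ and all $x_0\in(0,N)$,
\begin{equation}\label{eq:three}
\E\big[\e^{\lambda S_N}(1+\A_1(x_0)^+)\big]\le C\sum_{\substack{i,j\in\Z\\0\le i\le x_0\le j\le N}}M_\lambda(i+1)\,W_\lambda(j-i)\,M_\lambda(N-j+1).
\end{equation}
\end{proposition}

\begin{proof}
Consider last passage percolation with i.i.d.\ exponential weights $\omega_v$, $v\in\Z^2$. Take the passage times between two antidiagonals, and apply the same increasing affine map to all of them. This gives step functions $\LL_n(y,x)$ that converge in law, uniformly on compact sets, to $\LL(y,0;x,\frac12)$. For a set $A$ of vertices, define $\LL_n^A$ in the same way from paths contained in $A$, with value $-\infty$ if there is no such path.

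Fix $R>0$. For a function $f(y,x)$, write $\bar f(x)=\sup_{|y|\le R}f(y,x)$. For $i,j$ as in \eqref{eq:three}, let
\begin{gather*}
G_1(f)=\lambda\sup_{i\le a\le i+1}\int_0^a\bar f,\qquad G_3(f)=\lambda\sup_{j-1\le b\le j}\int_b^N\bar f,\\
G_2(f)=\lambda\sup_{|y|\le R}\ \sup_{i\le a\le b\le j}\int_a^bf(y,x)\dd x+\log\big(1+\bar f(x_0)^+\big).
\end{gather*}
These functionals are nondecreasing in $f$ and continuous under uniform convergence.

{\bf Step 1}. The maximizing path for $\bar\LL_n(x)$ is almost surely unique. Two such paths that share a vertex have the same starting point. By planarity, the starting point is therefore monotone in $x$. So the points $x\in[0,N]$ that have the same starting point as $x_0$ form an interval, with ends $a\le x_0\le b$. The maximizing paths that end to the left of this interval, in it, and to its right use three disjoint sets of vertices. Taking $i=\lfloor a\rfloor$ and $j=\lceil b\rceil$, we find
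\begin{equation}\label{eq:forest}
\lambda\int_0^N\bar\LL_n+\log\big(1+\bar\LL_n(x_0)^+\big)\le\max_{i,j}Q_{ij},\qquad
Q_{ij}=\max_{A_1,A_2,A_3\text{ disjoint}}\ \sum_{k=1}^3G_k(\LL_n^{A_k}).
\end{equation}

{\bf Step 2}. We claim that $Q_{ij}$ is stochastically dominated by $\sum_kG_k(\LL_n^{(k)})$, where the $\LL_n^{(k)}$ are independent copies of $\LL_n$. This is the argument of van den Berg and Kesten. Only finitely many vertices matter. Treat them one at a time, replacing $\omega_v$ by three independent copies, with the $k$th copy $\omega_v^k$ used in $G_k$.

Fix all the other weights. Each disjoint triple uses $v$ at most once, so the maximum has the form $\max_k\psi_k(\omega_v^k)$ with $\psi_k$ nondecreasing. If the three copies coincide, it exceeds $s$ with probability $\max_k\PP\{\psi_k(\omega_v)>s\}$. If they are independent, the probability is at least this large. When all vertices have been treated, drop the disjointness condition. This proves the claim.

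{\bf Step 3}. Use a union bound in \eqref{eq:forest} for the probability of exceeding $s$, and let $n\to\infty$ by the portmanteau theorem. Then integrate against $\e^s\dd s$ and let $R\to\infty$. This bounds the left-hand side of \eqref{eq:three} by
\[
\sum_{i,j}\E\exp\Big(\lambda\int_0^i\A_1+\lambda\int_i^{i+1}\A_1^+\Big)\ W_\lambda(j-i)\ \E\exp\Big(\lambda\int_{j-1}^j\A_1^++\lambda\int_j^N\A_1\Big).
\]
An application of \eqref{eq:plus} gives \eqref{eq:three}.
\end{proof}

\begin{proposition}\label{prop:crit}
\begin{enumerate}
\item[\rm(i)] If $\lambda>4$, then $\log M_\lambda(N)=g(\lambda)N^3+O(N^2)$.
\item[\rm(ii)] If $\lambda\le4$, then $\Lambda(\lambda)<\infty$. Moreover, $\E\exp(4\int_0^N\A_1^+)\le\e^{CN}$ for all $N>0$.
\item[\rm(iii)] There is a constant $C$ such that $\Lambda(\lambda)\ge\Lambda(4)-C(4-\lambda)$ for all $\lambda<4$.
\end{enumerate}
\end{proposition}

\begin{proof}
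Let $\lambda\ge4$. For integers $N$, put $F(N)=\max_{0\le k\le N}\{\log M_\lambda(k)-g(\lambda)k^3\}$, where $k$ runs over integers. This is nonnegative, and it is finite by \eqref{eq:maxtail}. Apply \eqref{eq:three} with $x_0=N/2$, together with Lemma \ref{lem:W}. The three lengths $i+1$, $j-i$, $N-j+1$ add up to $N+2$, and the first and last are at most $\lfloor N/2\rfloor+1$. Hence
\[
F(N)\le2F(\lfloor N/2\rfloor+1)+C\log N+Cg(\lambda)N^2\qquad(N\ge2).
\]
Iterating along $N=2^k+2$ gives $F(N)=O(N)$ if $\lambda=4$, and $F(N)=O(N^2)$ if $\lambda>4$. By \eqref{eq:super}, $M_\lambda(N)\le CM_\lambda(\lceil N\rceil)$ for real $N$. This proves that $\Lambda(4)<\infty$, and it proves the upper bound in (i). The lower bound in (i) follows from $\A_1(x)\ge\LL(N/2,0;x,\frac12)$ and Proposition \ref{prop:one}.

For $0\le\lambda\le4$, finiteness of $\Lambda(\lambda)$ follows by convexity. For $\lambda<0$ it follows from $\A_1\ge\uA$ and Lemma \ref{lem:local}(iii). The last assertion of (ii) follows from \eqref{eq:plus} and $M_4(N)\le\e^{N\Lambda(4)}$.

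For (iii), use \eqref{eq:three} with $\lambda=4$. By \eqref{eq:super}, $M_4(i+1)M_4(N-j+1)\le M_4(N+2)/M_4(j-i)$. At most $\ell+1$ pairs $(i,j)$ have $j-i=\ell$. Integrating over $x_0$, we get
\[
\E[\e^{4S_N}S_N]\le CN\,M_4(N+2)\sum_{\ell\ge0}\frac{(\ell+1)W_4(\ell)}{M_4(\ell)}.
\]
The series converges: $W_4$ grows at most polynomially by Lemma \ref{lem:W}, while $M_4$ grows exponentially by Proposition \ref{prop:positive}. Since $\Lambda(4)<\infty$, the ratio $M_4(N+2)/M_4(N)$ is bounded along a sequence of integers $N\to\infty$. Along this sequence, Jensen's inequality gives
\[
\frac{M_\lambda(N)}{M_4(N)}\ge\exp\Big(-(4-\lambda)\frac{\E[\e^{4S_N}S_N]}{M_4(N)}\Big)\ge\e^{-C(4-\lambda)N},
\]
with $C$ independent of $\lambda$. This proves (iii).
\end{proof}

\section{Analyticity}\label{sec:an}

This section is devoted to the following result.

\begin{proposition}\label{prop:an}
The function $\Lambda$ is real-analytic on $(-\infty,4)$. Moreover, it extends holomorphically to a disc around $0$ on which, for all large $N$,
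\begin{equation}\label{eq:modphi}
\E[\e^{zS_N}]=\exp\big(N\Lambda(z)+R_N(z)\big).
\end{equation}
Here $R_N$ is holomorphic, $R_N(0)=0$, and $|R_N|\le C$ uniformly in $N$.
\end{proposition}

Fix $\lambda<4$, and choose $\delta\in(0,1)$ with $\lambda^++2\delta<4$. We work with a large block length $L$ and with complex $z$ such that $|z-\lambda|\le\eta$. The number $\eta\in(0,\delta)$ will be chosen after $L$. Until Step 4, the constants $C,c$ do not depend on $L$.

\begin{proof}
{\bf Step 1: the expansion}. Let $B_i=[(i-1)L,iL]$. For an integer $r\ge0$, let $K_{i,r}$ be the closed $(r+\frac13)L$-neighborhood of $B_i$. Put
\[
X_i^{(r)}=\int_{B_i}\A^{K_{i,r}},\qquad X_i=\int_{B_i}\A_1,\qquad U_i=\e^{\lambda X_i^{(0)}}.
\]
We say that $X_i^{(r)}$ \emph{uses} the sites $i-r,\dots,i+r$. By Lemma \ref{lem:local}(i), groups of these variables are independent if the sites they use are separated by unused sites. By Lemma \ref{lem:local}(ii), $X_i^{(r)}$ increases to $X_i$ as $r\to\infty$, and
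\begin{equation}\label{eq:rare1}
\PP\{X_i^{(r)}\ne X_i^{(r-1)}\}\le\e^{-cr^3L^3}\qquad(r\ge1).
\end{equation}
Define
\[
Y_i=\exp\Big((\lambda^++2\delta)\int_{B_i}\A_1^++(\lambda^-+2\delta)\int_{B_i}\uA^-\Big)\ge1 .
\]
By Proposition \ref{prop:crit}(ii), Lemma \ref{lem:local}(iii) and H\"older's inequality, there is $p>1$ such that
\begin{equation}\label{eq:Y}
\|Y_1\cdots Y_n\|_p\le\e^{CLn}\qquad(n\ge1).
\end{equation}
For $L\ge6$ we have $\A^{K_{i,0}}\ge\uA$ on $B_i$. Hence
\begin{equation}\label{eq:xi}
\e^{\lambda\xi+2\delta|\xi|}\le Y_i\quad\text{and}\quad\e^{\delta|\xi|}\le Y_i\qquad\text{for all }\xi\in[X_i^{(0)},X_i].
\end{equation}
Let $q=p/(p-1)$ and $\gamma=\delta/(1+|\lambda|)$, and set
\[
H=\e^{L^2},\qquad\kappa=H^{-14q/\gamma}.
\]
By \eqref{eq:xi}, both $U_i$ and $U_i^{-\gamma}$ are at most $Y_i$. Markov's inequality gives
\begin{equation}\label{eq:rare2}
\PP\{U_i>H\}\le\e^{CL}H^{-1},\qquad\PP\{U_i<\kappa\}\le\e^{CL}H^{-14q}.
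\end{equation}

We write $\e^{zX_i}$ as the sum of the following terms, each with a label:
\begin{align*}
\mathsf c&:\ \kappa, &\mathsf e_-&:\ -(\kappa-U_i)^+,\\
\mathsf v&:\ (U_i-\kappa)^+\one\{U_i\le H\}, &\mathsf e_0&:\ \e^{zX_i^{(0)}}-U_i,\\
\mathsf g&:\ (U_i-\kappa)\one\{U_i>H\}, &\mathsf e_r&:\ \e^{zX_i^{(r)}}-\e^{zX_i^{(r-1)}}\quad(r\ge1).
\end{align*}
The labels in the right column are called \emph{errors}. The label $\mathsf e_r$ has radius $r$, and all other labels have radius $0$. By \eqref{eq:xi}, the term $\mathsf e_0$ has modulus at most $(\eta/\delta)Y_i$. The moduli of the terms $\mathsf e_r$, $r\ge1$, have sum at most
\[
|z|\int_{X_i^{(0)}}^{X_i}|\e^{z\xi}|\dd\xi\le|z|\,Y_i\int_\R\e^{-\delta|\xi|}\dd\xi .
\]
So the moduli of all the terms at site $i$ have sum at most $CY_i$. Therefore $M_z(nL)=\E\prod_{i=1}^n\e^{zX_i}$ is an absolutely convergent sum over labelings of $\{1,\dots,n\}$. The \emph{weight} of a labeling is the expectation of the product of its terms.

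An error of radius $r$ at site $i$ \emph{covers} the sites $i-r,\dots,i+r$. A \emph{cut} is an uncovered site with label $\mathsf c$. The weight factorizes over the cuts. Let $w(n)$ be the total weight of the labelings of $\{1,\dots,n\}$ that have no cut and cover no site outside $\{1,\dots,n\}$. Define $w^{\rm l}$, $w^{\rm r}$ and $w^{\rm lr}$ in the same way, but allow outside sites to be covered on the left, on the right, or on both sides. All four sequences equal $1$ at $n=0$, and their terms are holomorphic in $z$.

We write $\hat w(u)=\sum_{n\ge0}w(n)u^n$, and similarly for other sequences. Summing over the positions of the cuts gives the identity of formal power series
\begin{equation}\label{eq:renewal}
\sum_{n\ge0}M_z(nL)u^n=\hat w^{\rm lr}+\frac{\kappa u\,\hat w^{\rm l}\,\hat w^{\rm r}}{\Delta(z,u)},\qquad\Delta(z,u)=1-\kappa u\,\hat w(u).
\end{equation}
The labelings with no cut and no error contribute
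\[
v(n)=\E\prod_{i=1}^n(U_i-\kappa)^+\ge0
\]
to each of the four sequences.

{\bf Step 2: the errors are small}. Call a labeling of an interval of $n$ sites a \emph{defect} if it contains an error, and every site is covered or has label $\mathsf g$. Let $d(n)$ be the sum, over all defects of length $n$, of the expected modulus of the product of terms. Put $\bar u=2\e^{|\lambda\mu|L}$. We claim that, for $L$ large and then $\eta$ small,
\begin{equation}\label{eq:defect}
d(n)\le\epsilon\,(2\bar u)^{-n},\qquad\text{where }\epsilon=\kappa H^{-6}.
\end{equation}

To each site $i$ that carries $\mathsf g$ or an error, of radius $r_i$, attach the interval $\{i-r_i,\dots,i+r_i\}$. In a defect these intervals contain all $n$ sites. Choose a minimal subfamily $\mathcal C$ with this property. It includes an error, and $\sum_{i\in\mathcal C}(2r_i+1)\ge n$. Order its intervals from left to right. By minimality, the odd-numbered intervals are separated from each other by at least one site, and so are the even-numbered ones.

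A term with label $\mathsf g$, $\mathsf e_-$ or $\mathsf e_r$ ($r\ge1$) vanishes outside the corresponding event $\Omega_i$ in \eqref{eq:rare2} or \eqref{eq:rare1}. For $\mathsf e_0$, let $\Omega_i$ be the whole space. Independence within the odd family and within the even family gives
\[
\PP\Big(\bigcap_{i\in\mathcal C}\Omega_i\Big)\le\prod_{i\in\mathcal C}\PP(\Omega_i)^{1/2}.
\]
Fix $\mathcal C$ with its labels, and sum the moduli over all labels at the other sites. H\"older's inequality and \eqref{eq:Y} now give, for some constant $C_1$,
\[
d(n)\le\e^{C_1Ln}\sum_{\mathcal C}\prod_{i\in\mathcal C}\pi(\text{label of }i),
\]
where
\[
\pi(\mathsf g)=\e^{CL}H^{-1/(2q)},\quad\pi(\mathsf e_-)=\kappa\,\e^{CL}H^{-7},\quad\pi(\mathsf e_0)=\eta/\delta,\quad\pi(\mathsf e_r)=\e^{-cr^3L^3}.
\]
Let $\theta=8\bar u\e^{C_1L}$, which is at most $\e^{CL}$. For $L$ large and $\eta$ small we have $\theta\pi(\mathsf g)\le\frac12$. Also the sum of $\pi\,\theta^{2r+1}$ over the error labels, with $r$ the radius, is at most $\epsilon\le\frac12$. Hence
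\[
d(n)\le\e^{C_1Ln}\theta^{-n}\cdot n\,\epsilon\,2^{n-1},
\]
which implies \eqref{eq:defect}.

Now take a labeling with no cut and at least one error. Remove its uncovered sites with label $\mathsf v$, and consider the maximal intervals that remain. Those that contain an error are defects. Every site outside these defects has label $\mathsf v$ or $\mathsf g$, and the sites adjacent to them have label $\mathsf v$.

We bound the terms at these adjacent sites by $H$. The defects and the remaining stretches are then independent. Summing over the labels in a stretch of length $k$ gives at most $v(k)$. A gap between two defects thus has generating function at most $Hu+H^2u^2\hat v$, and an end gap at most $1+Hu\hat v$. Both are bounded coefficientwise by $b(u)=(1+Hu)^2\hat v(u)$. Put $\rho(u)=\epsilon u/(2\bar u-u)$. By \eqref{eq:defect}, the coefficients of $\hat w-\hat v$ are bounded in modulus by those of
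\[
\mathcal E=\sum_{k\ge1}b^{k+1}\rho^k=\frac{b^2\rho}{1-b\rho}.
\]
The same is true with $\hat w^{\rm l}$, $\hat w^{\rm r}$ or $\hat w^{\rm lr}$ in place of $\hat w$.

Call $u\in(0,\bar u]$ \emph{admissible} if $\kappa u\hat v(u)\le3$. For such $u$ we have $\rho(u)\le\epsilon u$, and so
\[
(1+Hu)^4\hat v\rho\le3(1+H\bar u)^4H^{-6}\le H^{-1}.
\]
Moreover $u\rho'/\rho\le2$ and $ub'/b\le2+u\hat v'/\hat v$. By logarithmic differentiation it follows that, for admissible $u$,
\begin{equation}\label{eq:E}
\mathcal E\le\frac2H\,\hat v,\qquad(u\mathcal E)'\le\frac{22}H\,(u\hat v)'.
\end{equation}

{\bf Step 3: the leading singularity}. We first show that $\hat v$ is continuous as a map from $[0,\bar u]$ to $[1,\infty]$. Write $nv(n)$ as a sum over labelings by $\mathsf v$ and $\mathsf g$ with one marked site. Consider the maximal interval around the marked site in which every other site has label $\mathsf g$. Its neighbors have label $\mathsf v$, and we bound them by $H$ as before. If the interval has length $m$, the estimate of Step 2 bounds its contribution by $m\e^{C_1Lm}\pi(\mathsf g)^{m-1}\le m\theta(8\bar u)^{-m}$. Thus, coefficientwise,
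\[
u\hat v'\le b^2\sum_{m\ge1}m\theta\Big(\frac u{8\bar u}\Big)^m .
\]
Each partial sum $\hat v_k$ of $\hat v$ therefore satisfies $\hat v_k'\le C_L\hat v_k^2$ on $[0,\bar u]$, with $C_L$ independent of $k$. So the functions $1/\hat v_k$ are uniformly Lipschitz, and their limit $1/\hat v$ is continuous.

For real $z$ near $\lambda$, the series in \eqref{eq:renewal} has radius of convergence $u_*(z)=\e^{-L\Lambda(z)}$. This is continuous in $z$, and $u_*(\lambda)\le\bar u/2$ by \eqref{eq:super}. We claim that $\kappa u\hat v(u)<2$ at $u=u_*(\lambda)$.

If not, then by continuity $\kappa u_1\hat v(u_1)=2$ for some $u_1\le u_*(\lambda)$. Take $z=\lambda$. By \eqref{eq:E}, $\Delta(\lambda,u_1)<0$, while $\Delta(\lambda,0)=1$. So $\Delta(\lambda,\cdot)$ has a zero in $(0,u_1)$. At this zero $\hat w^{\rm l}\hat w^{\rm r}>0$, again by \eqref{eq:E}. Hence the series in \eqref{eq:renewal} has a pole inside its disc of convergence, which is impossible.

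Using the continuity of $\hat v$ once more, we find an admissible $u_2>u_*(\lambda)$. All the series on the right of \eqref{eq:renewal} are then holomorphic in $\{|z-\lambda|<\eta,\ |u|<u_2\}$. For real $z$ close to $\lambda$, Pringsheim's theorem says that $u_*(z)$ is a singularity of the left-hand side. Therefore $\Delta(z,u_*(z))=0$. By \eqref{eq:E},
\[
-\partial_u\Delta(\lambda,u)\ge\kappa(1-22/H)(u\hat v)'>0\qquad\text{at }u=u_*(\lambda).
\]
By the implicit function theorem, $u_*$ is analytic at $\lambda$, and hence so is $\Lambda$.

{\bf Step 4: the case $\lambda=0$}. Let $L\in[L_0,2L_0]$ with $L_0$ large and fixed. All choices below can be made uniformly in such $L$. Now $U_i=1$, and so
\[
\hat v(u)=\frac1{1-(1-\kappa)u},\qquad1-\kappa u\hat v(u)=\frac{1-u}{1-u+\kappa u}.
\]
The point $u_2=2/(2-\kappa)>1$ satisfies $\kappa u_2\hat v(u_2)=2$, so it is admissible. On the circle $|u|=u_2$ we have $|1-u|\ge\kappa u_2/2$, and thus $|1-\kappa u\hat v|\ge1/3$. By \eqref{eq:E}, also $|\kappa u(\hat w-\hat v)|\le4/H$ there. Hence $|\Delta|\ge1/4$ on the circle. By Rouch\'e's theorem, $\Delta(z,\cdot)$ has exactly one zero $u(z)$ inside it. This zero is simple, nonzero, and holomorphic in $z$.

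Cauchy's formula applied to \eqref{eq:renewal} gives
\[
M_z(nL)=\psi(z)u(z)^{-n}+O(u_2^{-n})\qquad(|z|<\eta,\ n\ge0),
\]
with $\psi$ holomorphic. The case $n=0$ shows that $\psi$ is bounded. Since $M_0\equiv1$, we have $u(0)=\psi(0)=1$. By Cauchy's estimates, $|u(z)-1|+|\psi(z)-1|\le C|z|$.

On a smaller disc it follows that $|M_z(nL)u(z)^n-1|\le\frac12$ for all large $n$. For real $z$ this forces $u(z)=\e^{-L\Lambda(z)}$. Thus $-L^{-1}\log u(z)$ is a holomorphic extension of $\Lambda$, and \eqref{eq:modphi} holds for $N=nL$. Every large $N$ has this form, with $n=\lfloor N/L_0\rfloor$.
\end{proof}

\section{Large deviations and the rate in the CLT}\label{sec:proofs}

We can now prove the results stated in Section \ref{sec:int}.

\begin{proof}[Proof of Theorem \ref{th:Lambda}]
The limit exists by \eqref{eq:super}. By Proposition \ref{prop:crit}(i) and (ii), it is finite exactly for $\lambda\le4$. Proposition \ref{prop:positive} gives $\Lambda(4)>0$. Proposition \ref{prop:crit}(iii) and convexity give $\Lambda(4-)=\Lambda(4)$ and $a_c<\infty$.

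Analyticity is Proposition \ref{prop:an}. Differentiating \eqref{eq:modphi} at $0$ shows that $\Lambda'(0)=\mu$ and $\Lambda''(0)=\lim_N\Var(S_N)/N=\sigma^2>0$. The nonnegative analytic function $\Lambda''$ thus has only isolated zeros, so $\Lambda$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LDP}]
Fix $a\in\R$. By \eqref{eq:FKG}, both $\PP\{S_N\ge aN\}$ and $\PP\{S_N\le aN\}$ are supermultiplicative in $N$. They are bounded away from zero for small $N$, because $S_N/N\to\A_1(0)$ as $N\to0$ and $\A_1(0)$ has full support. Hence they are bounded away from zero for $N$ in any bounded interval.

For $\lambda<0$ we have $\Lambda(\lambda)\ge\lambda a+\log\PP\{S_1\le a\}$ for every $a$. So $\Lambda'(\lambda)\to-\infty$ as $\lambda\to-\infty$, and $\Lambda'$ is an increasing bijection from $(-\infty,4)$ to $(-\infty,a_c)$. The stated properties of $I$, including \eqref{eq:affine}, follow. The G\"artner--Ellis theorem \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ98} gives the upper bound for closed sets, and the lower bound at every point $a<a_c$.

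It remains to prove the lower bound at points $a\ge a_c$. By Fekete's lemma, the limit
\[
\tilde I(a)=-\lim_{N\to\infty}\frac1N\log\PP\{S_N\ge aN\}
\]
exists and is finite, and $\PP\{S_N\ge aN\}\le\e^{-N\tilde I(a)}$ for all $N$. The function $\tilde I$ is nondecreasing. It is convex, because \eqref{eq:FKG} gives
\[
\PP\{S_{2N}\ge(a+a')N\}\ge\PP\{S_N\ge aN\}\,\PP\{S_N\ge a'N\}.
\]
By the bounds already proved and by continuity, $\tilde I=I$ on $(\mu,a_c]$, and $\tilde I\ge I$ on $[a_c,\infty)$.

Suppose that $\tilde I$ had a supporting line of slope $\lambda>4$. Then $\PP\{S_N\ge s\}\le\e^{-\lambda s+CN}$ for all $s$ and $N$. This would make $\Lambda$ finite on $(4,\lambda)$, contradicting Theorem \ref{th:Lambda}. So all slopes of $\tilde I$ are at most $4$, and \eqref{eq:affine} shows that $\tilde I=I$ on $[a_c,\infty)$. As $I$ is strictly increasing there, we conclude that
\[
\frac1N\log\PP\{a\le S_N/N<a+\varepsilon\}\to-I(a)
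\]
for $a\ge a_c$ and $\varepsilon>0$. This is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BE}]
The passage from \eqref{eq:modphi} to such estimates is classical; see \cite{FMN16}. We give the details. Let $N$ be large. For small real $\theta$, let $\PP_\theta$ have density $\e^{\theta S_N}/M_\theta(N)$ with respect to $\PP$, and put
\[
V=\frac{S_N-N\Lambda'(\theta)}{\sqrt{N\Lambda''(\theta)}}.
\]
By \eqref{eq:modphi} and Cauchy's estimates, uniformly in small $\theta$,
\[
\log\E_\theta[\e^{{\rm i}tV}]=-\frac{t^2}2+O\Big(\frac{|t|+|t|^3}{\sqrt N}\Big)\qquad(|t|\le c\sqrt N).
\]
For small $c$ this gives $|\E_\theta[\e^{{\rm i}tV}]-\e^{-t^2/2}|\le CN^{-1/2}(|t|+|t|^3)\e^{-t^2/4}$ in the same range. By Esseen's smoothing inequality,
\begin{equation}\label{eq:tiltBE}
\sup_x|\PP_\theta\{V\le x\}-\Phi(x)|\le CN^{-1/2}.
\end{equation}
The case $\theta=0$ is \eqref{eq:BE}.

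For \eqref{eq:Cramer}, let $a=\mu+x\sigma/\sqrt N$ and choose $\theta\ge0$ with $\Lambda'(\theta)=a$. Then $\theta=O(x/\sqrt N)$, and $y:=\theta\sqrt{N\Lambda''(\theta)}=x(1+O(x/\sqrt N))$. By \eqref{eq:modphi} and \eqref{eq:tiltBE},
\[
\PP\{S_N>aN\}=\e^{-NI(a)+R_N(\theta)}\,\E_\theta[\e^{-yV};V>0]=\e^{-NI(a)}(1+O(\theta))\big(m(y)+O(N^{-1/2})\big),
\]
where $m(y)=\e^{y^2/2}(1-\Phi(y))$. For $y\ge0$ we have $m(y)\asymp(1+y)^{-1}$ and $|m'(y)|\le C(1+y)^{-2}$. So the last factor equals $m(x)(1+O((1+x)/\sqrt N))$. This proves \eqref{eq:Cramer} for the upper tail. The lower tail is treated in the same way with $\theta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
The first assertion is Proposition \ref{prop:crit}(i). Thus $N^{-3}\log M_\lambda(N)$ tends to $g(\lambda)$ for $\lambda>4$, and to $0$ for $\lambda\le4$. We have $g'(4)=\frac23$, and $g'(\lambda_s)=s$ with $\lambda_s>4$ when $s>\frac23$. The G\"artner--Ellis theorem at speed $N^3$ gives
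\begin{equation}\label{eq:gstar}
-\frac1{N^3}\log\PP\{S_N\ge sN^3\}\to g^*(s):=s\lambda_s-g(\lambda_s)=\frac{\lambda_s^2(\lambda_s-2)}{12}\qquad(s>\tfrac23).
\end{equation}
By monotonicity of the probability and continuity of $g^*$, this settles the case $s>\frac23$.

Let $s\le\frac23$. The upper bound on the probability follows from $\PP\{S_N\ge y_N\}\le\e^{N\Lambda(4)-4y_N}$. For the lower bound, fix $s'>\frac23$ and put $C_0=2\E|\A_1(0)|$. Define $\ell$ by $s'\ell^3=y_N+C_0N$. Then $\ell\to\infty$, and $\ell\le N$ for large $N$. By Markov's inequality, $\PP\{S_N-S_\ell\ge-C_0N\}\ge\frac12$. Hence \eqref{eq:FKG} and \eqref{eq:gstar} give
\[
\PP\{S_N\ge y_N\}\ge\tfrac12\PP\{S_\ell\ge s'\ell^3\}=\exp\Big(-\Big(\frac{g^*(s')}{s'}+o(1)\Big)y_N\Big).
\]
Since $g^*(s')/s'\to4$ as $s'\downarrow\frac23$, the proof is complete.
\end{proof}

\appendix
\section{Appendix}

Here we prove the two lemmas stated in Section \ref{sec:pre}. The proof of Lemma \ref{lem:local}(i) follows the coupling method of \cite[Proposition 2.6]{Dau24a}; see also \cite[Section 3.1]{DDV24}.

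\begin{proof}[Proof of Lemma \ref{lem:local}]
(i) Choose $d>0$ such that the closed $d$-neighborhoods of the $K_i$ are disjoint. Let $\mathcal D_{n,i}$ be the collection of values $\LL(y,t_{j-1};x,t_j)$ with $x,y\in K_i$ and $1\le j\le2^n$. It determines $\A_n^K$ for all $K\subset K_i$.

In exponential last passage percolation, consider the corresponding collections computed from paths confined to the $d$-neighborhoods. These are independent. By the ordering of geodesics, they agree with the unconfined collections unless some geodesic from $(e,t_{j-1})$ to $(e,t_j)$, with $e$ an endpoint of a $K_i$, moves a distance $d$. By convergence of geodesics and \eqref{eq:TF}, the limiting probability of this is at most $C2^n\e^{-c4^n}$. Hence
\[
\Big|\E\prod_if_i(\mathcal D_{n,i})-\prod_i\E f_i(\mathcal D_{n,i})\Big|\le C2^n\e^{-c4^n}
\]
for continuous functions $f_i$ bounded by $1$, and therefore for measurable ones. Now let $n\to\infty$. The functions $\A_n^K$ converge monotonically to $\A^K$, and their integrals converge as well.

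(ii) Let $B=[b,b']$, and assume as we may that $r\ge1$. A union bound over unit intervals shows that
\[
\sup_{|y-b|\ge r/2}\LL(y,0;b,\tfrac12)<-\frac{r^2}4<\LL(b,0;b,\tfrac12)
\]
with probability at least $1-C\e^{-cr^3}$. Here we use \eqref{eq:TW} and the tail bound for the maximum of $\A_2$. The same holds with $b'$ in place of $b$.

On these two events, planarity shows that for every $x\in B$ the supremum defining $\A_1(x)$ is attained at some $y\in[b-r/2,b'+r/2]$. A geodesic from $(y,0)$ to $(x,\frac12)$ then lies between the two geodesics from $(e,0)$ to $(e,\frac12)$, where $e=b-r/2$ and $e=b'+r/2$. By \eqref{eq:TF}, these stay in $K$ with probability at least $1-C\e^{-cr^3}$. In that case $\A^K=\A_1$ on $B$.

(iii) Let $x\in[0,1)$ and $s\ge1$, and let $k\in[s,2s)$ be a power of $2$. Concatenate the geodesics from $(x,\frac{j-1}{2k})$ to $(x,\frac j{2k})$ for $1\le j\le k$. By \eqref{eq:TF}, they stay in $[-1,2]$ with probability at least $1-Ck\e^{-ck^2}$. On that event $\uA(x)\ge(2k)^{-1/3}\sum_j\chi_j$, where the $\chi_j$ are independent GUE Tracy--Widom variables. Hence
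\[
\PP\{\uA(x)<-s\}\le Ck\e^{-ck^2}+(\E[\e^{-\chi}])^k\e^{-s(2k)^{1/3}}\le C\e^{-cs^{4/3}}.
\]
By Jensen's inequality, $\int_0^1\uA^-$ therefore has all exponential moments. By (i), the variables $\int_k^{k+1}\uA^-$ are i.i.d.\ as $k$ runs through a residue class modulo $4$. H\"older's inequality over the four classes finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Let $B_1>\dots>B_n$ be nonintersecting Brownian bridges with distinct end values. Given $B_1$, the other curves are $n-1$ nonintersecting bridges conditioned to stay below $B_1$. By the monotone coupling \cite[Lemma 2.6]{CH14}, removing this condition raises them stochastically. Let $B_1'$ be the top curve of the $n-1$ bridges without the condition. Then
\[
\E[F(B_1)G(B_2)]\ge\E[F(B_1)]\,\E[G(B_1')]
\]
for bounded continuous $F,G\ge0$ with $G$ nonincreasing.

Let all the end values tend to $0$, and then take the edge scaling limit \cite[Theorem 3.1]{CH14}. The top curves of $n$ and of $n-1$ bridges have the same limit under the same scaling. We obtain $\E[F(\cP_1)G(\cP_2)]\ge\E[F(\cP_1)]\,\E[G(\cP_1)]$. Finally, let $G$ increase to the indicator of lying strictly below $f$ on $J$. Since $F\ge0$ is arbitrary, the lemma follows.
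\end{proof}

\end{document}
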